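\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\smis}{\textsc{MIS}\xspace}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Maximum Independent Set when excluding an induced minor:\\
a short proof for $K_1+tK_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet, Duron, Geniet, Thomassé, and Wesolek [ESA '23] proved that
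\textsc{Maximum Independent Set} can be solved in time $n^{O(t^5)}$ in graphs
that do not contain the friendship graph $K_1+tK_2$ as an induced minor.
Mitsou, Rzążewski, and Stamoulis [arXiv '26] recently obtained a second
polynomial-time algorithm, through a bound of $O(t^3)$ on the induced matching
treewidth of those graphs in the class that have minimum degree at least~2.

We give a short proof that builds no decomposition and relies on no external
theorem. It also lowers the running time to $O(n^{6t-3})$. Under the
Exponential-Time Hypothesis, the exponent is optimal up to a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \mis (\smis), one is given a graph and has to find as many pairwise
non-adjacent vertices as possible. The problem is NP-hard even in planar
graphs~\cite{GJS76}. Forbidding a graph $H$ as an induced minor can therefore
only make it tractable when $H$ is planar (unless P$=$NP), and Dallard,
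Milanič, and Štorgel~\cite{DMS24} asked whether planarity is enough. They
confirmed this for $K_{2,t}$, the wheel $W_4$, and $K_5$ minus an edge. Bonnet
and Chang~\cite{BC26} have since shown that \smis stays NP-hard when $H$ is the
$5\times 5$ grid. What remains is a classification problem.

\begin{question}\label{q:which}
Which planar graphs $H$ make \smis polynomial-time solvable in
$H$-induced-minor-free graphs?
\end{question}

The matchings $tK_2$ are among them, by a theorem of Alekseev~\cite{Alekseev07}:
a graph has no more maximal independent sets than it has induced matchings,
the empty one included. Bonnet, Duron, Geniet, Thomassé, and
Wesolek~\cite{BDGTW23} went on to the \emph{friendship graph}, or
\emph{windmill}, $K_1+tK_2$, which consists of $t$ triangles sharing one
vertex. Their algorithm takes time $n^{O(t^5)}$, and this is the theorem that
we reprove. (The same paper has a separate result, a quasipolynomial-time
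algorithm for $H=tC_3\uplus C_4$, which we do not revisit.) Their proof deletes
a carefully chosen induced matching and constructs, in each remaining
component, a path-decomposition with adhesion at most $2t^2$ whose bags span
$O(t^4)$ breadth-first search (BFS) layers. The bags are then solved by
enumerating maximal independent sets and computing bipartite matchings.

The work closest to ours is by Mitsou, Rzążewski, and
Stamoulis~\cite[Section~6.1]{MRS26}. They show that in a
$K_1+tK_2$-induced-minor-free graph of minimum degree at least~2, an induced
matching between two consecutive BFS layers has fewer than $12t^3$ edges. They
deduce that the \emph{induced matching treewidth} is at most $36t^3+2t$.
Yolov's algorithm for that parameter (\cite{Yolov18}, see also~\cite{LMMORS24})
then solves \smis in time $n^{O(t^3)}$. Table~\ref{tbl:proofs} compares these
two proofs with ours.

\begin{table}[ht]
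\centering\small
\begin{tabular}{llll}
\toprule
 & structure used & results imported & time\\
\midrule
\cite{BDGTW23} & path-decomposition of bounded adhesion
  & \cite{Alekseev07}, \cite{TIAS77}, bipartite matching & $n^{O(t^5)}$\\
\cite{MRS26} & BFS layering, induced matching treewidth
  & Yolov's algorithm & $n^{O(t^3)}$\\
here & any vertex order with connected prefixes & none & $O(n^{6t-3})$\\
\bottomrule
\end{tabular}
\caption{Three proofs that \smis is tractable in
$K_1+tK_2$-induced-minor-free graphs.}
\label{tbl:proofs}
\end{table}

\medskip

\textbf{Our results.} We prove the following from first principles.

\begin{theorem}\label{thm:main}
For every integer $t\geq 1$, a maximum independent set of an $n$-vertex
$K_1+tK_2$-induced-minor-free graph can be found in time $O(n^{6t-3})$.
\end{theorem}

The excluded induced minor is used only once, in Lemma~\ref{lem:key}. If the
minimum degree is at least~2 and $A$ is \emph{any} connected set, then an
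induced matching of $G-A$ whose edges all meet $N(A)$ has at most $3t-3$ edges.
To see this, we slide the edges of the matching away from $A$, letting $A$ grow
behind them. Once no edge can slide, giving up two thirds of the edges turns
the other third into the blades of a windmill.

It follows that the maximal independent sets of $G-A$ meet $N(A)$ in only
$n^{O(t)}$ ways. The algorithm shrinks a connected set $A$ from $V(G)$ to
nothing, one vertex at a time, and stores at most one independent set for each
of these intersections.

Several ingredients come from earlier work. The removal of low-degree vertices
appears in~\cite{BDGTW23}, as does a (different) exchange argument on an
extremal induced matching. That minimum degree~2 suffices to bound induced
matchings was discovered in~\cite{MRS26}. Counting the intersections of maximal
independent sets with a given set by means of induced matchings is due to
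Yolov~\cite{Yolov18}, extending Alekseev~\cite{Alekseev07}. We include a proof
(Lemma~\ref{lem:count}) and claim no novelty for it. The algorithm combines the
vertex-by-vertex generation of maximal independent sets~\cite{TIAS77} with the
standard device of keeping one best partial solution per class, as used for
instance in~\cite{BKR23}. Our contribution is Lemma~\ref{lem:key} with its
short proof, and the observation that it makes layerings and decompositions
unnecessary.

\medskip

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:p} contains
the whole proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[k]$ stands for $\{1,\ldots,k\}$. For a set
$A$ of vertices of a graph $G$, we write $G-A$ for the graph obtained by
deleting $A$, and $N(A)$ for the set of vertices outside $A$ that have a
neighbor in $A$. For a vertex $v$, we set $N(v):=N(\{v\})$ and
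$N[v]:=N(v)\cup\{v\}$. The set $A$ is \emph{connected} if it is non-empty and
induces a connected subgraph. An independent set is \emph{maximal} if no vertex
can be added to it, and \emph{maximum} if it has the largest possible size.

An \emph{induced matching} is a possibly empty set of disjoint edges, no two of
which are joined by an edge. The \emph{induced minors} of $G$ are the graphs
that arise from $G$ by deleting vertices and contracting edges. In particular,
$K_1+tK_2$ is an induced minor of $G$ as soon as there are a connected set $B$
and an induced matching with $t$ edges whose $2t$ endpoints all lie in $N(B)$:
contract $B$ and delete every other vertex outside the matching.

Let $H$ be a graph and $X$ a set, not necessarily contained in $V(H)$. An
\emph{$X$-matching} of $H$ is an induced matching of $H$ in which every edge
has at least one endpoint in $X$. An \emph{$X$-trace} of $H$ is a set
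$I\cap X$, where $I$ is a maximal independent set of $H$.

\section{Polynomial algorithm in
\texorpdfstring{$K_1+tK_2$}{K1+tK2}-induced-minor-free graphs}\label{sec:p}

We begin with the counting lemma, which holds in all graphs. The case $X=V(H)$
is Alekseev's theorem.

\begin{lemma}[cf.~\cite{Alekseev07,Yolov18}]\label{lem:count}
For every set $X$, a graph $H$ has at most as many $X$-traces as $X$-matchings.
\end{lemma}

\begin{proof}
Let $\tau(H)$ and $\nu(H)$ be the numbers of $X$-traces and of $X$-matchings.
We use induction on $|V(H)|$. Both numbers are~1 if $H$ has no vertex.
Otherwise pick a vertex $v$, outside $X$ if possible, so that $v\notin X$ or
$V(H)\subseteq X$. In both cases, the edges at $v$ that meet $X$ are exactly
the edges $uv$ with $u\in U:=N(v)\cap X$. With $H_u:=H-(N[u]\cup N[v])$, we
thus have
\[
  \nu(H)=\nu(H-v)+\sum_{u\in U}\nu(H_u),
\]
and it suffices to show that $\tau(H)\leq\tau(H-v)+\sum_{u\in U}\tau(H_u)$.
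Let $I$ be a maximal independent set of $H$, and let $J:=I\setminus\{v\}$.

Suppose first that some $u\in U$ has $v$ as its only neighbor in $I$. Then
$v\in I$, and $J$ is a maximal independent set of $H_u$. So for each $u$, at
most $\tau(H_u)$ traces $I\cap X$ arise in this way.

If there is no such $u$, extend $J$ to a maximal independent set of $H-v$.
Every added vertex has $v$ as its only neighbor in $I$, and hence lies outside
$X$. So $J\cap X$ is an $X$-trace of $H-v$. It also determines $I\cap X$. Indeed,
if $v\notin X$, the two sets are equal. If $V(H)\subseteq X$, then $J\cap X=J$,
and $v\in I$ exactly when $v$ has no neighbor in $J$. So at most $\tau(H-v)$
traces arise in this way.
\end{proof}

The next lemma is all the structure that we need.

\begin{lemma}\label{lem:key}
Let $G$ be a $K_1+tK_2$-induced-minor-free graph of minimum degree at least~2.
For every connected set $A\subseteq V(G)$, every $N(A)$-matching of $G-A$ has
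at most $3t-3$ edges.
\end{lemma}

\begin{proof}
Suppose not, and let $A$ be a largest connected set for which the statement
fails. Let $x_1y_1,\ldots,x_ky_k$, with $k=3t-2$, be an induced matching of
$G-A$ such that every $x_i$ is in $N(A)$. By the degree assumption, each $y_i$
has a neighbor $z_i\neq x_i$. As the matching is induced, $z_i$ is none of its
$2k$ endpoints. (The vertices $z_i$ may coincide, and may lie in $A$.)

We claim that if $z_i\notin A$, then $z_i$ is adjacent to $x_j$ or $y_j$ for
some $j\neq i$. Otherwise, replacing $x_iy_i$ by $y_iz_i$ yields an induced
matching of $G-A'$, where $A':=A\cup\{x_i\}$; see Figure~\ref{fig:key}. The set
$A'$ is connected, and $N(A')$ contains $y_i$ and every $x_j$ with $j\neq i$.
So the statement fails for $A'$, contrary to the choice of $A$. For each $i$
with $z_i\notin A$, fix one such index $j$ and call it $f(i)$.

Consider the graph on $[k]$ whose edges are the pairs $\{i,f(i)\}$. Each of its
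non-empty subgraphs has at most as many edges as vertices, and hence a vertex
of degree at most~2. This graph is therefore 3-colorable, and has an
independent set $T$ of size $\lceil k/3\rceil=t$. Let
\[
  B:=A\cup\{x_j,y_j : j\in[k]\setminus T\}\cup\{z_i : i\in T\}.
\]
The set $B$ is connected: each edge $x_jy_j$ is attached to $A$ through $x_j$,
and each $z_i$ with $i\in T$ is either in $A$ or attached to the edge of index
$f(i)\notin T$. For $i\in T$, the vertices $x_i$ and $y_i$ lie outside $B$.
Both have a neighbor in $B$, since $x_i\in N(A)$ and $z_i\in B$. Thus $B$ and
the $t$ edges $x_iy_i$ with $i\in T$ form a $K_1+tK_2$ induced minor, a
contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  wv/.style={draw,circle,fill=white,inner sep=2.2pt},
  gv/.style={draw,circle,fill=black!30,inner sep=2.2pt}]
  \draw[rounded corners,fill=black!30] (0,0) rectangle (3.4,0.5);
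  \node at (1.7,0.25) {$A$};
  \node[gv,label=left:$x_i$]  (a) at (0.8,1.1) {};
  \node[wv,label=left:$y_i$]  (b) at (0.8,1.9) {};
  \node[wv,label=above:$z_i$] (c) at (1.7,2.4) {};
  \node[wv,label=right:$x_j$] (d) at (2.6,1.1) {};
  \node[wv,label=right:$y_j$] (e) at (2.6,1.9) {};
  \draw (0.8,0.5)--(a)--(b) (2.6,0.5)--(d);
  \draw[line width=2pt] (b)--(c) (d)--(e);
  \begin{scope}[xshift=6cm]
    \draw[rounded corners,fill=black!30] (0,0) rectangle (3.4,0.5);
    \node at (1.7,0.25) {$A$};
    \node[wv,label=left:$x_i$]  (p) at (0.8,1.1) {};
    \node[wv,label=left:$y_i$]  (q) at (0.8,1.9) {};
    \node[gv,label=above:$z_i$] (r) at (1.7,2.4) {};
    \node[gv,label=right:$x_{f(i)}$] (s) at (2.6,1.1) {};
    \node[gv,label=right:$y_{f(i)}$] (u) at (2.6,1.9) {};
    \draw (0.8,0.5)--(p) (q)--(r)--(u)--(s)--(2.6,0.5);
    \draw[line width=2pt] (p)--(q);
  \end{scope}
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:key}. Left: if $z_i$ has no neighbor in
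the other edges, the matching (thick) slides and $A$ grows into $A'$ (gray).
Right: otherwise, giving the edge of index $f(i)$ to $B$ (gray) makes $x_iy_i$
a blade of the windmill.}
\label{fig:key}
\end{figure}

It remains to give the algorithm.

\begin{restated}
For every integer $t\geq 1$, a maximum independent set of an $n$-vertex
$K_1+tK_2$-induced-minor-free graph can be found in time $O(n^{6t-3})$.
\end{restated}

\begin{proof}
A vertex $v$ of degree at most~1 belongs to some maximum independent set, so we
may select it and delete $N[v]$. After doing so exhaustively, we treat the
connected components separately. We may thus assume that the input graph $G$ is
connected and has minimum degree at least~2. Using any graph search, order its
vertices as $v_1,\ldots,v_n$ so that $A_i:=\{v_1,\ldots,v_i\}$ is connected for
every $i\in[n]$. Let $A_0:=\emptyset$.

We compute families $\F_n,\ldots,\F_0$, where $\F_i$ consists of maximal
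independent sets of $G-A_i$. We start with $\F_n:=\{\emptyset\}$, and obtain
$\F_{i-1}$ from $\F_i$ in two steps.
\begin{enumerate}
\item For each $I\in\F_i$, extend each of the two independent sets $I$ and
  $(I\setminus N(v_i))\cup\{v_i\}$ greedily to a maximal independent set of
  $G-A_{i-1}$. Call the resulting sets \emph{candidates}.
\item Group the candidates by their intersection with $N(A_{i-1})$, and let
  $\F_{i-1}$ consist of one largest candidate from each group.
\end{enumerate}
As $N(A_0)=\emptyset$, the family $\F_0$ has a single member, which we output.

\medskip
\emph{Correctness.} We show by downward induction on $i$ that
\begin{equation}\label{eq:inv}
  \text{for some $I\in\F_i$, the set $A_i\cup I$ contains a maximum
  independent set of $G$.}
\end{equation}
This is clear for $i=n$, and for $i=0$ it says that the output is optimal.
Let $i\geq 1$, let $S\subseteq A_i\cup I$ be a maximum independent set as
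in~\eqref{eq:inv}, and write $A:=A_{i-1}$. The set $S\setminus A$ is contained
in $I$ if $v_i\notin S$, and in $(I\setminus N(v_i))\cup\{v_i\}$ if $v_i\in S$.
Hence it is contained in some candidate $J$. Let $J'\in\F_{i-1}$ be the
candidate kept from the group of $J$, and let $R:=S\cap A$. Both $J$ and $J'$
avoid $A$ and they agree on $N(A)$, so $J\cap N(R)=J'\cap N(R)$. As
$|J'|\geq|J|$, we get
\[
  |J'\setminus N(R)|\;\geq\;|J\setminus N(R)|\;\geq\;|S\setminus A|.
\]
So $R\cup(J'\setminus N(R))$ is an independent set of size at least $|S|$
inside $A\cup J'$. This proves~\eqref{eq:inv} for $i-1$.

\medskip
\emph{Running time.} For $i\in[n]$, distinct members of $\F_i$ give distinct
$N(A_i)$-traces of $G-A_i$. By Lemma~\ref{lem:count}, $|\F_i|$ is at most the
number of $N(A_i)$-matchings of $G-A_i$. By Lemma~\ref{lem:key}, each of these
has at most $3t-3$ edges, so
\[
  |\F_i|\;\leq\;(|E(G)|+1)^{3t-3}\;\leq\;n^{6t-6}.
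\]
Each of the $n$ rounds thus handles at most $2n^{6t-6}$ candidates. A candidate
is built and placed in its group (using a trie) in time $O(n^2)$. The total
time is $O(n^{6t-3})$.
\end{proof}

The algorithm does not need to know $t$, and its output is correct on every
graph. We record two by-products of the proof.

\begin{remark}[Weights]
The same proof handles non-negative vertex weights $w$, with size replaced by
weight. Only the rule for a vertex $v$ with a single neighbor $u$ changes, and
only when $w(v)<w(u)$. In that case, delete $v$, decrease $w(u)$ by $w(v)$, and
afterwards add $v$ to the solution if $u$ is not in it.
\end{remark}

\begin{remark}[Induced matching treewidth]
This parameter is the least $k$ for which some tree-decomposition of $G$ has no
bag $X$ such that $G$ has an $X$-matching with more than $k$ edges.
Lemma~\ref{lem:key} improves the bound $36t^3+2t$ of~\cite{MRS26} to $9t-9$.
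Indeed, let $G$ be as in the lemma. Then $G$ has a cycle, so $t\geq 2$, and we
may assume that $G$ is connected. Take the BFS layers $L_0,L_1,\ldots$ from a
vertex, and the bags $L_i\cup L_{i+1}$. Assign each edge of an induced matching
to the first layer that it meets. The layer $L_0$ receives at most one edge.
Every other layer $L_j$ receives at most $3t-3$, by the lemma with
$A=L_0\cup\dots\cup L_{j-1}$. Finally, an edge meeting $L_i\cup L_{i+1}$ is
assigned to $L_{i-1}$, $L_i$, or $L_{i+1}$.
\end{remark}

\section{Conclusion}

We have derived an $n^{O(t)}$-time algorithm for \smis in
$K_1+tK_2$-induced-minor-free graphs from one exchange argument. The exponent
has the right order. Under the Exponential-Time Hypothesis, there is no
computable function $g$ such that the existence of an independent set of size
$k$ can be decided in time $g(k)\,n^{o(k)}$~\cite{CHKX06}. This remains true
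for graphs covered by $k$ cliques: take $k$ copies of the vertex set, make each
copy a clique, and join vertices of different copies when their originals are
equal or adjacent. Such graphs have no independent set of size $k+1$, and hence
no $K_1+(k+1)K_2$ induced minor. So Theorem~\ref{thm:main} cannot be improved
to $g(t)\,n^{o(t)}$.

We do not know the best constant in Lemma~\ref{lem:key}. Gluing $t-1$ cycles of
length~6 at one vertex $a$, and taking $A=\{a\}$, shows that $3t-3$ cannot be
replaced by less than $2t-2$. As for Question~\ref{q:which}, a natural next
step is to see whether a similar sliding argument can deal with windmills with
longer blades, such as $K_1+tP_3$.

\begin{thebibliography}{11}

\bibitem{Alekseev07}
Vladimir~E. Alekseev.
\newblock An upper bound for the number of maximal independent sets in a graph.
\newblock {\em Discrete Mathematics and Applications}, 17(4):355--359, 2007.

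\bibitem{BKR23}
Benjamin Bergougnoux, Tuukka Korhonen, and Igor Razgon.
\newblock New width parameters for independent set: One-sided-mim-width and
  neighbor-depth.
\newblock arXiv:2302.10643, 2023.

\bibitem{BC26}
Édouard Bonnet and Yeonsu Chang.
\newblock Max Independent Set remains NP-hard when excluding a planar induced
  minor (and more).
\newblock arXiv:2609.11285, 2026.

\bibitem{BDGTW23}
Édouard Bonnet, Julien Duron, Colin Geniet, Stéphan Thomassé, and Alexandra
  Wesolek.
\newblock Maximum Independent Set when excluding an induced minor: $K_1+tK_2$
  and $tC_3\uplus C_4$.
\newblock In {\em ESA 2023}, volume 274 of {\em LIPIcs}, pages 23:1--23:15,
  2023. arXiv:2302.08182.

\bibitem{CHKX06}
Jianer Chen, Xiuzhen Huang, Iyad~A. Kanj, and Ge~Xia.
\newblock Strong computational lower bounds via parameterized complexity.
\newblock {\em Journal of Computer and System Sciences}, 72(8):1346--1367,
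  2006.

\bibitem{DMS24}
Clément Dallard, Martin Milanič, and Kenny Štorgel.
\newblock Treewidth versus clique number. III. Tree-independence number of
  graphs with a forbidden structure.
\newblock {\em Journal of Combinatorial Theory, Series B}, 167:338--391, 2024.

\bibitem{GJS76}
Michael~R. Garey, David~S. Johnson, and Larry~J. Stockmeyer.
\newblock Some simplified NP-complete graph problems.
\newblock {\em Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{LMMORS24}
Paloma~T. Lima, Martin Milanič, Peter Muršič, Karolina Okrasa, Paweł
  Rzążewski, and Kenny Štorgel.
\newblock Tree decompositions meet induced matchings: beyond Max Weight
  Independent Set.
\newblock arXiv:2402.15834, 2024.

\bibitem{MRS26}
Valia Mitsou, Paweł Rzążewski, and Giannos Stamoulis.
\newblock Induced matching treewidth in classes with a forbidden structure.
\newblock arXiv:2611.24432, 2026.

\bibitem{TIAS77}
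Shuji Tsukiyama, Mikio Ide, Hiromu Ariyoshi, and Isao Shirakawa.
\newblock A new algorithm for generating all the maximal independent sets.
\newblock {\em SIAM Journal on Computing}, 6(3):505--517, 1977.

\bibitem{Yolov18}
Nikola Yolov.
\newblock Minor-matching hypertree width.
\newblock In {\em SODA 2018}, pages 219--233, 2018. arXiv:1704.02939.

\end{thebibliography}

\end{document}
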